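\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\wT}{\widetilde{T}}

\begin{document}

\title{Internal Closedness and von Neumann-Morgenstern Stability\\ without Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a graph in which every node strictly ranks its neighbors. A set of matchings is \emph{internally closed} if no member contains an edge blocking another member, and it is maximal with this property. Faenza, Stein, and Wan proved that in a bipartite graph on $n$ nodes an internal closure can be computed in time $O(n^4)$, whereas in general graphs it is co-NP-hard to recognize internally closed sets, and to recognize or find von Neumann-Morgenstern stable sets. Their proofs extend the theory of rotations in both models. We give short proofs of all these results that use neither rotations nor the lattice of stable matchings. The algorithm consists of repeated runs of deferred acceptance, and the hardness results follow from a counting argument.
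\end{abstract}

\section{Introduction}

A \emph{roommate instance} is a graph whose nodes, the \emph{agents}, strictly rank their neighbors. It is a \emph{marriage instance} if the graph is bipartite. An edge \emph{blocks} a matching if both endpoints prefer that edge to what the matching gives them, and a matching blocked by no edge is \emph{stable}~\cite{GS}.

\paragraph{Solution Concepts for Sets of Matchings.} A matching blocks another one if one of its edges does. Following von Neumann and Morgenstern~\cite{vNM}, a set of matchings is \emph{internally stable} if no member blocks another, and \emph{vNM stable} if, in addition, every non-member is blocked by a member. Faenza, Stein, and Wan~\cite{FSW} call an inclusionwise maximal internally stable set \emph{internally closed}.

The main result of~\cite{FSW} separates the two models. In a marriage instance with $n$ agents, an internally stable set, described by the edges it uses, can be extended to an internally closed set in time $O(n^4)$. In a roommate instance, testing internal closedness, testing vNM stability, and finding a vNM stable set are all co-NP-hard.

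\subsection{Overview of Contributions and Techniques}

We reprove both halves of this result at full strength (Theorems~\ref{thm:marriage}, \ref{thm:cic}, and~\ref{thm:vnm}). The structural characterizations developed in~\cite{FSW} are neither used nor reproved.

\paragraph{Deleting Instead of Adding: the Marriage Case.} The algorithm of~\cite{FSW} enlarges the given set of edges. As edges must be added in groups, its analysis needs the lattice of stable matchings, the poset of rotations, generalized rotations, and a procedure that dissects a rotation. We start from the whole instance and delete edges, which can be done one at a time. First we delete the edges that conflict with the given matchings. Then, as long as deferred acceptance makes a rejection, we delete the edge rejected last. Finally we keep the stable edges. Each step rests on one short lemma.

\paragraph{Counting Instead of Stitching: the Roommate Case.} Our hard instance is essentially that of~\cite{FSW}. What is new is its analysis. In~\cite{FSW} this passes through Irving's algorithm, singular and dual rotations, and a characterization by stitched rotations. We instead call each agent high or low according to its partner. A count shows that, in a matching blocked by none of the given edges, high and low agents alternate around every variable gadget. The alternation is the truth assignment.

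The same analysis shows that deciding whether a vNM stable set exists is co-NP-hard (Theorem~\ref{thm:exist}). The complexity of this problem is left open in the arXiv version of~\cite{FSW}, to which all our comparisons refer.

\subsection{Further Discussion on Related Work}

Wako~\cite{Wako} and Faenza and Zhang~\cite{FZ} compute the vNM stable set of a bipartite instance by deleting edges, which they locate with rotations. Lucero Quevedo et al.~\cite{LMNO} describe the same set by combining a rotation-based reduction with Kesten's mechanism~\cite{Kesten}. Steps 2 and 3 of our algorithm follow the general plan of these works, while Step 1 makes that plan applicable to an arbitrary internally stable set. We use none of their results.

The rule in Step 2 is a variant of the rules of Kesten~\cite{Kesten}, Tang and Yu~\cite{TY}, and especially Bando~\cite{Bando}, who repeatedly fixes the partners of the last proposers and so reaches an extreme matching of the vNM stable set. Arguing from the last proposal is older still; see Roth~\cite{Roth}. Lemma~\ref{lem:dec} is the classical decomposition lemma~\cite{Knuth,GSo} with its usual counting proof, and versions of it appear in~\cite{FSW,LMNO}. Truncating and reversing preference lists are standard devices. Statements close to the one that justifies Step 3 appear in~\cite{LMNO} and in the treatment of antipodal edges in~\cite{FSW}. The layered digraph in Section~\ref{sec:roommate} goes back to the reduction for paths with forbidden pairs~\cite{GMO}.

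\section{Preliminaries}

\subsection{Instances and Compatible Matchings}

We identify an instance, or \emph{table}, $T$ with its set of edges, and write $v>_u w$ if $u$ prefers $v$ to $w$. The word ``prefers'' is always strict. The partner of $u$ in a matching $M$ is $M(u)$. If $u$ is unmatched then $M(u)=\emptyset$, which is worse than any partner.

A \emph{subtable} $H\subseteq T$ has the same agents as $T$ and inherits their preferences. Let $\Ss(H)$ be the set of matchings contained in $H$ that no edge of $H$ blocks, and let $E_S(H)$ be their union. We call $H$ \emph{solvable} if $\Ss(H)\neq\emptyset$, and a \emph{stable table} if $E_S(H)=H$.

Two matchings are \emph{compatible} if neither blocks the other. Any two members of $\Ss(H)$ are compatible. Thus $\Ss(H)$ is internally closed exactly when it contains every matching of $T$ that is compatible with all its members.

\begin{lemma}\label{lem:dec}
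Compatible matchings $M,N$ of a roommate instance match the same agents. Every edge of $M\triangle N$ has one endpoint that prefers $M$ and one that prefers $N$.
\end{lemma}

\begin{proof}
Let $P$ be the set of agents who prefer $M$, and $Q$ the set of those who prefer $N$. If $u\in P$, then $v=M(u)$ exists and $uv\notin N$. Since $uv$ does not block $N$, we have $v\in Q$. So $M$ maps $P$ injectively into $Q$, and likewise $N$ maps $Q$ injectively into $P$. Hence $|P|=|Q|$, and each of $M,N$ matches $P$ perfectly to $Q$. Every other agent $u$ has $M(u)=N(u)$.
\end{proof}

\subsection{The Problems}

The four problems of~\cite{FSW} are listed below. In the first three, the input is an instance $T$ and a stable table $\wT\subseteq T$.

\begin{description}
\item[\texttt{IStoIC-MC}.] For a marriage instance $T$, find $T'\subseteq T$ such that $\Ss(T')$ is internally closed and contains $\Ss(\wT)$. Such a set is an \emph{internal closure} of $\Ss(\wT)$.
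\item[\texttt{CIC}.] For a roommate instance $T$, decide whether $\Ss(\wT)$ is internally closed.
\item[\texttt{CvNMS}.] For a roommate instance $T$, decide whether $\Ss(\wT)$ is vNM stable.
\item[\texttt{FvNMS}.] For a solvable roommate instance $T$, find $T'\subseteq T$ such that $\Ss(T')$ is vNM stable, or report that $T$ has no vNM stable set.
\end{description}

\section{Internally Closed Sets: the Marriage Case}

Throughout this section, $T$ is a marriage instance with $n$ agents and $m$ edges.

\begin{theorem}\label{thm:marriage}
\texttt{IStoIC-MC} can be solved in time $O(n+m^2)$, and hence in time $O(n^4)$.
\end{theorem}

The only outside tool is \emph{deferred acceptance}~\cite{GS}, run one proposal at a time. Fix a proposing side. While some agent $x$ on that side has no proposal on hold and has not exhausted its list, $x$ proposes to the next agent on its list. The recipient holds the proposal if it has no other. Otherwise it holds the better of the two and rejects the worse. On a table $H$, the proposals held at the end form a matching $M\in\Ss(H)$, and a proposer $x$ has been rejected by exactly those neighbors in $H$ that it prefers to $M(x)$. Once the isolated agents of $T$ are discarded, a run takes time $O(m)$.

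\subsection{Rejection, truncation, and reversal}

\begin{lemma}\label{lem:last}
Suppose that a run of deferred acceptance on $H\subseteq T$ outputs $M$, and that its last rejection is that of $x$ by $y$. Then no matching $N\subseteq H$ compatible with $M$ contains $xy$.
\end{lemma}

\begin{proof}
Suppose $xy\in N$. Then $x$ prefers $N$. By Lemma~\ref{lem:dec}, $y'=M(x)$ exists and prefers $M$, and $x'=N(y')$ exists and prefers $N$. So $y'$ rejected $x'$. As $y'\neq y$, this happened before the last rejection, and from then on $y'$ always holds a proposal. But $x$ proposes to $y'$ after being rejected by $y$. That proposal causes one more rejection, a contradiction.
\end{proof}

Say that a matching $M$ \emph{dominates} an edge $xy\in T$ if $M(x)\geq_x y$ and $M(y)\geq_y x$.

\begin{lemma}\label{lem:trunc}
Let $H\subseteq T$ and $xy\in T$.
\begin{enumerate}
\item[(a)] In time $O(m)$ one can find a member of $\Ss(H)$ that dominates $xy$, or conclude that there is none.
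\item[(b)] There is such a member if $xy\in H$ and some $M_1,M_2\in\Ss(H)$ satisfy $M_1(x)\geq_x y$ and $M_2(y)\geq_y x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $H'$ from $H$ by deleting the edges at $x$ that $x$ ranks below $xy$, and the edges at $y$ that $y$ ranks below $xy$. Compute some $M\in\Ss(H')$. If $M$ matches $x$, then $M(x)\geq_x y$, so no edge deleted at $x$ blocks $M$. The same holds for $y$. Hence, if $M$ matches both $x$ and $y$, it belongs to $\Ss(H)$ and dominates $xy$.

(a) Conversely, a member of $\Ss(H)$ that dominates $xy$ lies in $\Ss(H')$ and matches $x$ and $y$. If there is one, then $M$ matches $x$ and $y$ as well, by Lemma~\ref{lem:dec}. So it suffices to inspect $M$.

(b) Since $xy\in H'$ does not block $M$, one of its endpoints is matched in $M$, say $x$. Every edge of $M_2$ lies in $H'$ or was deleted at $x$, so $M_2$ does not block $M$. Nor does $M\subseteq H$ block $M_2$. By Lemma~\ref{lem:dec}, $M$ also matches $y$.
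\end{proof}

Let $H^{r}$ denote the table $H$ with every preference list reversed. Being unmatched remains the worst outcome.

\begin{lemma}\label{lem:rev}
If $H$ is a stable table, then $\Ss(H^{r})=\Ss(H)$.
\end{lemma}

\begin{proof}
Let $M\in\Ss(H)$ and $e\in H\setminus M$. Some $N\in\Ss(H)$ contains $e$. By Lemma~\ref{lem:dec}, both endpoints of $e$ are matched in $M$, and one of them prefers $e$. After the reversal that endpoint prefers $M$, so $e$ does not block $M$. Thus $\Ss(H)\subseteq\Ss(H^{r})$. In particular $H^{r}$ is a stable table, and the opposite inclusion follows by symmetry.
\end{proof}

\subsection{Computing an internal closure}

\begin{algo}\label{alg}
The input is $T$ and a stable table $\wT\subseteq T$.
\begin{enumerate}
\item Obtain $H$ from $T$ by deleting every edge that blocks a member of $\Ss(\wT)$ or has an endpoint that is isolated in $\wT$.
\item Run deferred acceptance on $H$ once from each side. If some run makes a rejection, delete from $H$ the edge rejected last in that run, and repeat this step.
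\item Output $T'=E_S(H)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:marriage}]
We show that Algorithm~\ref{alg} maintains the following invariant.
\begin{quote}
$(*)$ \ $\Ss(\wT)\subseteq\Ss(H)$, and every matching of $T$ that is compatible with all members of $\Ss(H)$ is contained in $H$.
\end{quote}

Step 1 deletes no edge of $\wT$ and leaves no edge that blocks a member of $\Ss(\wT)$, so $\Ss(\wT)\subseteq\Ss(H)$. A matching compatible with all members of the nonempty set $\Ss(\wT)$ uses no deleted edge of the first kind by definition, and none of the second kind by Lemma~\ref{lem:dec}. So $(*)$ holds after Step 1.

The invariant survives the deletion of any edges that lie in no matching compatible with all members of $\Ss(H)$. Indeed, the members of $\Ss(H)$ are themselves such matchings, so $\Ss(H)$ can only grow. A matching compatible with the new set is then compatible with the old one, so it lies in the old table and avoids the deleted edges. By Lemma~\ref{lem:last}, Step 2 therefore preserves $(*)$.

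When Step 2 ends, neither run makes a rejection. So every agent that is not isolated in $H$ gets its first choice in some member of $\Ss(H)$. By Lemma~\ref{lem:trunc}(b), each $e\in H$ is dominated by some $M_e\in\Ss(H)$. If $e$ lies in a matching compatible with $M_e$, then $e\in M_e$ by Lemma~\ref{lem:dec}. Consequently
\begin{equation}\label{eq:out}
T'=E_S(H)=\{e\in H: e\in M_e\},
\end{equation}
and passing from $H$ to $T'$ is again a deletion of the kind above. Thus $T'$ satisfies $(*)$, and $\Ss(H)\subseteq\Ss(T')$.

Now let $N$ be compatible with all members of $\Ss(T')$. By $(*)$ we have $N\subseteq T'$. Every edge of $T'$ lies in a member of $\Ss(T')$, so none blocks $N$. Hence $N\in\Ss(T')$, and $\Ss(T')$ is an internal closure of $\Ss(\wT)$.

It remains to bound the running time. In Step 1, the only edges that need a test are the $e\in T\setminus\wT$ with no endpoint isolated in $\wT$. By Lemma~\ref{lem:dec}, every $M\in\Ss(\wT)$ matches both endpoints of such an edge. So $e$ blocks $M$ if and only if $M$ dominates $e$ in $T^{r}$. By Lemma~\ref{lem:rev}, the test is an application of Lemma~\ref{lem:trunc}(a) to $\wT^{r}\subseteq T^{r}$. Step 2 is executed at most $m+1$ times. By~\eqref{eq:out}, Step 3 needs one application of Lemma~\ref{lem:trunc}(a) per edge. In total there are $O(m)$ runs of deferred acceptance, each of cost $O(m)$.
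\end{proof}

\section{Internally Closed Sets: the Roommate Case}\label{sec:roommate}

\begin{theorem}\label{thm:cic}
\texttt{CIC} is co-NP-hard.
\end{theorem}

Let $D$ be a loopless digraph whose nodes are labeled by literals over variables $v_1,\dots,v_k$. A directed cycle of $D$ is \emph{consistent} if some truth assignment makes all its labels true.

For a CNF formula $\phi$ with at least two clauses, let $D(\phi)$ have a node for each occurrence of a literal, labeled by that literal. Order the clauses cyclically, and draw an arc from every node of each clause to every node of the next. Every directed cycle visits all clauses, and any choice of one node per clause gives a cycle. Hence $D(\phi)$ has a consistent cycle if and only if $\phi$ is satisfiable.

\paragraph{Construction of $\wT$ and $T$.} Let $D$ be any labeled digraph as above, with nodes $0,\dots,q-1$. For each variable $v_i$, create a \emph{ring} of agents $(i,j)$, $j\in\mathbb{Z}_{4q}$. For $u=(i,j)$, write $u^{\pm}=(i,j\pm1)$. The table $\wT$ consists of the ring edges $uu^+$. For each node $t$, put
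\[
a_t=\begin{cases}(i,4t)&\text{if $t$ has label $v_i$,}\\ (i,4t+1)&\text{if $t$ has label $\overline{v_i}$,}\end{cases}
\qquad\qquad b_t=a_t^+ .
\]
The pairs $\{a_t,b_t\}$ are disjoint, and no ring edge joins two of them. The table $T$ consists of $\wT$ and a \emph{link} $a_sb_t$ for each arc $(s,t)$ of $D$. Every agent $u$ prefers $u^+$ to $u^-$. Agent $a_s$ ranks its links above both ring edges, and $b_t$ ranks its links below both. The order among the links of an agent is arbitrary.

\paragraph{High and low agents.} Given a matching $N$ of $T$, call an agent $u$ \emph{high} if $N(u)\geq_u u^+$, and \emph{low} otherwise. Call $N$ \emph{alternating} if high and low agents alternate around every ring. An alternating matching \emph{encodes} the assignment in which $v_i$ is true if and only if $(i,0)$ is high. Under this assignment, the label of $t$ is true if and only if $a_t$ is high.

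\begin{lemma}\label{lem:alt}
A matching $N$ of $T$ is blocked by no ring edge if and only if it is alternating. Alternating matchings are perfect.
\end{lemma}

\begin{proof}
The two ring neighbors of an agent are consecutive on its list. So a low agent $u^+$ is either matched to $u$, in which case $u$ is high, or prefers $u$ to $N(u^+)$. A high agent prefers neither ring neighbor to its partner. Therefore $uu^+$ blocks $N$ if and only if $u$ and $u^+$ are both low. In particular, no ring edge blocks an alternating matching.

Every edge of $N$ has exactly one high endpoint, namely $u$ for $uu^+$ and $a_s$ for $a_sb_t$, and unmatched agents are low. So at least half of all agents are low, with equality only if $N$ is perfect. If no ring edge blocks $N$, then no two low agents are consecutive, so at most half of each ring is low. Hence exactly half of each ring is low, and $N$ is alternating and perfect.
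\end{proof}

Each ring has two perfect matchings, one for each truth value. So every assignment is encoded by a perfect matching of $\wT$, which lies in $\Ss(\wT)$ by Lemma~\ref{lem:alt}. These matchings cover $\wT$, so $\wT$ is a stable table. Every member of $\Ss(\wT)$ is perfect, and each $b_t$ ranks its links last, so no link blocks such a member. Thus
\begin{equation}\label{eq:sub}
\emptyset\neq\Ss(\wT)\subseteq\Ss(T).
\end{equation}

Call a matching of $T$ a \emph{rival} if it is outside $\Ss(\wT)$ and no member of $\Ss(\wT)$ blocks it. By Lemma~\ref{lem:alt}, the rivals are exactly the alternating matchings that contain a link.

\begin{lemma}\label{lem:rival}
The arcs whose links belong to a given rival form one or more node-disjoint consistent cycles of $D$. Conversely, for each consistent cycle there is a rival whose links are exactly those of the cycle.
\end{lemma}

\begin{proof}
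Let $N$ be a rival. As $N$ is a matching, at most one of its arcs enters, and at most one leaves, any node. If $a_sb_t\in N$, then $b_t$ is low, so $a_t$ is high. Since $a_t$ is not matched to $a_t^+=b_t$, it is matched by a link. So every node entered by one of the arcs is also left by one, and its label is true in the assignment that $N$ encodes. This proves the first claim.

Given a consistent cycle, take a perfect matching of $\wT$ that encodes an assignment making all labels of the cycle true. It contains $a_tb_t$ for every node $t$ of the cycle. Replace these edges by the links of the cycle. The result is a matching with the same high agents, hence a rival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cic}]
Given a 3-SAT formula $\phi$ with at least two clauses, build $T$ and $\wT$ from $D(\phi)$. This takes polynomial time. By~\eqref{eq:sub}, no matching blocks a member of $\Ss(\wT)$. So $\Ss(\wT)$ is internally closed if and only if there is no rival. By Lemma~\ref{lem:rival}, this happens if and only if $\phi$ is unsatisfiable.
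\end{proof}

\begin{remark}
The instances of~\cite{FSW} also satisfy $\wT=E_S(T)$. We do not need this, but their two-agent gadget provides it here too. Add to $\wT$ an edge $ww'$ on two new agents, and add to $T$ this edge and all edges $wb_t$. Let $w$ rank $w'$ last, and let $b_t$ rank $w$ between its ring edges and its links. Then~\eqref{eq:sub} still holds, so by Lemma~\ref{lem:dec} every rival matches $w'$. The rivals are thus the old ones with $ww'$ added. Each is blocked by some $wb_t$, so $\Ss(T)=\Ss(\wT)$.
\end{remark}

\section{vNM Stable Sets in Roommate Instances}

\subsection{\texttt{CvNMS} and \texttt{FvNMS} are co-NP-hard}

\begin{theorem}\label{thm:vnm}
\texttt{CvNMS} and \texttt{FvNMS} are co-NP-hard.
\end{theorem}

\begin{proof}
Use the instance built from $D(\phi)$, which is solvable by~\eqref{eq:sub}. By definition, $\Ss(\wT)$ is vNM stable if and only if there is no rival, that is, if and only if $\phi$ is unsatisfiable. This settles \texttt{CvNMS}.

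By~\eqref{eq:sub}, every vNM stable set contains $\Ss(\wT)$, and so its other members are rivals. If $\phi$ is unsatisfiable, the only vNM stable set is therefore $\Ss(\wT)$. If $\phi$ is satisfiable, any vNM stable set contains a rival. Hence $\phi$ is unsatisfiable if and only if \texttt{FvNMS} returns a table $T'$ such that $E_S(T')$ contains no link. This can be checked, because the set $E_S(T')$ of stable pairs of a roommate instance is computable in polynomial time~\cite{GI}.
\end{proof}

\subsection{Deciding existence is co-NP-hard}

The proof of the main result of~\cite{FSW} is now complete. A different choice of $D$ strengthens the statement on \texttt{FvNMS}.

\begin{theorem}\label{thm:exist}
It is co-NP-hard to decide whether a solvable roommate instance has a vNM stable set.
\end{theorem}

\begin{proof}
Let $\phi$ be a 3-SAT formula and let $z,p_0,p_1,p_2$ be new variables. Indices are taken modulo $3$. Take three disjoint digraphs
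\[
D_i=D\bigl(p_i\wedge z\wedge p_i\wedge\overline{p_{i+1}}\wedge z\wedge\overline{p_{i+1}}\wedge\phi\bigr),
\]
with the clauses in the order shown. Form $D$ by identifying, for each $i$, the second $z$-node of $D_{i-1}$ with the first $z$-node of $D_i$, and call this node $h_i$. Two arcs enter $h_i$. In the instance built from $D$, let $b_{h_i}$ prefer the link from $D_{i-1}$ to the link from $D_i$.

The neighbors of $h_i$ have label $\overline{p_i}$ in $D_{i-1}$ and label $p_i$ in $D_i$. So a consistent cycle stays inside a single $D_i$ and visits all its clauses. If $\phi$ is unsatisfiable, there is then no rival, and $\Ss(\wT)$ is vNM stable.

Suppose $\phi$ is satisfiable. Then each $D_i$ has a consistent cycle, and any two consistent cycles share one of $h_0,h_1,h_2$. By Lemma~\ref{lem:rival}, each rival corresponds to a single cycle. Say that it has \emph{type} $i$ if this cycle lies in $D_i$. All three types occur.

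Let $N$ have type $i-1$ and $N'$ have type $i$. The link $a_sb_{h_i}$ of $N$ blocks $N'$, because $N'$ matches $a_s$ by a ring edge and $b_{h_i}$ by its worse link. On the other hand, an edge of $N'$ can block $N$ only if it is a link $a_sb_t$ and $N$ matches $b_t$ by a worse link. This forces $t=h_i$, the only common node of $D_{i-1}$ and $D_i$, where $N$ has the better link. So $N'$ does not block $N$.

A vNM stable set would therefore consist of $\Ss(\wT)$ and rivals of a single type $i$. A rival of type $i-1$ would be neither a member nor blocked by a member. So no vNM stable set exists.
\end{proof}

\section{Conclusions}

The algorithmic and complexity results of~\cite{FSW} do not require rotations. In the marriage case, the decomposition lemma and deferred acceptance suffice. In the roommate case, the count of high and low agents replaces the structure theory. Two questions remain: whether an internal closure can be computed in linear time, as the vNM stable set can~\cite{FZ}, and what the exact complexity of the existence problem in Theorem~\ref{thm:exist} is.

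\end{document}
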